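\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcount\casecount
\newcommand{\case}[1]{\advance\casecount by 1\vskip .1in
 \goodbreak\noindent\textbf{Case \number\casecount:}\ #1\par\noindent}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ul}{\underline}
\newcommand{\po}{\bar o}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Real Beauville Surfaces and Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Catanese, and Grunewald conjectured that all but finitely many non-abelian finite simple groups have a strongly real Beauville structure, and hence give rise to a real Beauville surface. Fairbairn conjectured that the only exceptions are $A_5$, $M_{11}$, and $M_{23}$. We prove both conjectures. The proof uses hypergeometric groups over finite fields, a count of triangles in finite symmetric spaces, and a parity argument.
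\end{abstract}

\maketitle

An unmixed \emph{Beauville surface} \cite{Cat} is a rigid surface $(C_1\times C_2)/G$, where the finite group $G$ acts faithfully on each of two curves of genus at least $2$ and freely on their product. Such surfaces come from \emph{Beauville structures}: two generating pairs $(x_1,y_1)$, $(x_2,y_2)$ of $G$ with
$$\Sigma(x_1,y_1)\cap\Sigma(x_2,y_2)=\{1\}.$$
Here $\Sigma(x,y)$ is the set of conjugates of powers of members of the \emph{triple} $(x,y,xy)$. The structure is \emph{strongly real} if there are automorphisms $\sigma_1,\sigma_2$ of $G$, differing by an inner automorphism, such that
$$\sigma_i(x_i)=x_i^{-1},\qquad \sigma_i(y_i)=y_i^{-1}\qquad(i=1,2).$$
The surface then carries an antiholomorphic involution \cite{BCG}.

Garion, Larsen, and Lubotzky \cite{GLL} proved that every sufficiently large non-abelian finite simple group has a Beauville structure. Guralnick and Malle \cite{GM2}, and independently Fairbairn, Magaard, and Parker \cite{FMP}, showed that $A_5$ is the only exception. These theorems do not address reality. Bauer, Catanese, and Grunewald \cite[\S5.4]{BCG} conjectured that, with finitely many exceptions, the structure can be taken strongly real. Fairbairn \cite[Conjecture 1]{Fa2} proposed the exact list of exceptions.

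The infinite families for which this was known are $A_n$ for $n\ge7$ \cite{FG}, $\PSL_2(q)$ for $q>5$ \cite{FJ}, and the Suzuki groups \cite{Fa2}. Fairbairn \cite{Fa1} (see also \cite[\S2]{Fa2}) showed that the Tits group and the sporadic groups other than $M_{11}$ and $M_{23}$ have strongly real structures, and that these two do not. He also reports in \cite{Fa2} a computer verification for the simple groups of order at most $10^8$, which we do not use. We settle all remaining cases.

\begin{thm}\label{main}
A non-abelian finite simple group has a strongly real Beauville structure if and only if it is not $A_5$, $M_{11}$, or $M_{23}$.
\end{thm}

The character formula underlying \cite{GLL} and \cite{GM2} counts triples in given conjugacy classes. The triples we need are in general a very small part of these, so estimating that formula is not enough. We use three other methods.

For classical groups we take matrices $x,y$ such that $x-y$ has rank one. By a theorem of Levelt (see \cite{BH}), such a pair is determined by its characteristic polynomials, and this rigidity supplies the automorphism. Pairs of this kind go back, in the context of finite classical groups, to Belyi \cite{Bel}. For exceptional groups in odd characteristic we look for triples $(ab,bc,ac)$, with $a,b,c$ conjugate involutions, and count them by a version of Gowers's quasirandomness argument \cite{Gow2}. In characteristic $2$, Gow's use of the Steinberg character \cite{Gow1} shows that certain sets of triples have odd size, so an involution acting on them has a fixed point. For the exceptional groups we use the tori of Weigel \cite{Wei} and Guralnick--Malle \cite{GM1,GM2}.

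The three methods are set up in \S1, and generation criteria are collected in \S2. In \S3 we state Proposition~\ref{lie}, prove it for linear and unitary groups, and deduce Theorem~\ref{main}. The other classical groups are treated in \S4, the exceptional groups in \S5, and eight small groups in \S6.

\section{Elementary Criteria for Simultaneous Inversion}

Write $\delta(G)$ for the least degree of a non-trivial irreducible character of $G$.

\begin{lem}\label{triangle}
Let $G$ act transitively on a finite set $S$, and let $R_1,R_2,R_3\subset S\times S$ be $G$-invariant, of densities $\theta_1,\theta_2,\theta_3$. The proportion of $(a,b,c)\in S^3$ with $(a,b)\in R_1$, $(b,c)\in R_2$, $(a,c)\in R_3$ is at least
$$\theta_1\theta_2\theta_3-\Bigl(\delta(G)^{-1}\prod_i\theta_i(1-\theta_i)\Bigr)^{1/2}.$$
\end{lem}

\begin{proof}
Let $A_i$ be the incidence matrix of $R_i$ divided by $|S|$. The proportion is $\tr(A_1A_2A_3^*)$. Each $A_i$ acts as $\theta_i$ on constants, and its restriction $B_i$ to their orthogonal complement has Hilbert--Schmidt norm $\|B_i\|_2=(\theta_i(1-\theta_i))^{1/2}$. The eigenspaces of $B_1^*B_1$ are $G$-modules without fixed vectors, so the operator norm satisfies $\|B_1\|\le\|B_1\|_2\,\delta(G)^{-1/2}$. Finally $|\tr(B_1B_2B_3^*)|\le\|B_1\|\,\|B_2\|_2\|B_3\|_2$.
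\end{proof}

\begin{lem}\label{parity}
Let $\sigma$ be an automorphism of $G$ with $\sigma^2=1$ and $\sigma(x)=x^{-1}$. Let $C$ be a conjugacy class with $\sigma(C)=C^{-1}$, and put
$$X=\{y\in C\mid xy\in C\}.$$
If the number of $y\in X$ with $\langle x,y\rangle=G$ is odd, then $\sigma$ inverts one of them.
\end{lem}

\begin{proof}
As $x\,\sigma(y)^{-1}=\sigma(yx)^{-1}$, the involution $y\mapsto\sigma(y)^{-1}$ permutes these elements.
\end{proof}

Let $\F$ be a finite field of characteristic $p$. Let $f,g\in\F[\lambda]$ be coprime monic polynomials of degree $n\ge3$ with non-zero constant terms. A \emph{Levelt pair} for $(f,g)$ is a pair $x,y\in\GL_n(\F)$ with these characteristic polynomials such that $x-y$ has rank one. Put $\rho=x^{-1}y$ and $H=\langle x,\rho\rangle$. If $\det\rho=1$, then $\rho$ is a transvection. If $p$ is odd and $\det\rho=-1$, then $\rho$ is a \emph{reflection}, by which we always mean one of order $2$.

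\begin{lem}\label{levelt}
Levelt pairs for $(f,g)$ exist and are unique up to conjugacy, and $H$ is absolutely irreducible. Moreover:
\begin{enumerate}
\item[(i)] Some map $h\mapsto u\,(h^{T})^{-1}u^{-1}$ inverts $x$ and $\rho$.
\item[(ii)] If $\F=\F_{q^2}$ and the multisets of roots of $f$ and $g$ are stable under $\alpha\mapsto\alpha^{-q}$, then $H$ preserves a non-degenerate hermitian form.
\item[(iii)] If they are stable under inversion, then $H$ preserves a non-degenerate bilinear form, unique up to scalars. It is alternating if $\det\rho=1$ and symmetric otherwise. Some similitude inverts $x$ and $\rho$.
\item[(iv)] If in \textup{(iii)} $p=2$ and $f(1)\ne0=g(1)$, then $H$ preserves a quadratic form with this polarization.
\end{enumerate}
\end{lem}

\begin{proof}
The companion matrices form a Levelt pair. If $H$ were reducible over $\bar\F$, then $x$ and $y$ would agree on a non-zero submodule or quotient, and would share an eigenvalue. Choose $v\neq0$ with $x^iv\in\ker(x-y)$ for $0\le i\le n-2$. Then $x^iv=y^iv$ for $i<n$, and by irreducibility these vectors form a basis. In it $x,y$ are the companion matrices.

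For (i), apply uniqueness to $(x^T,x^T\rho^T)$. For the forms in (ii) and (iii), apply it to the conjugate-dual or dual pair. A symplectic group contains no reflections, and in odd characteristic an orthogonal group contains no transvections. If $p=2$, the form is symmetric, and its isotropic vectors make up a non-zero submodule, so it is alternating. Uniqueness applied to $(x^{-1},x^{-1}\rho^{-1})$ gives an element inverting $x$ and $\rho$. It normalizes $H$, so it is a similitude.

For (iv), the quadratic form $P(w)=(w,(1+x)^{-1}w)$ is $x$-invariant and has the right polarization. Write $\rho(w)=w+c(w,v)v$. Then $\rho$ preserves $P$ if and only if $cP(v)=1$, while $g(1)=f(1)(1+cP(v))$.
\end{proof}

Suppose now that $\rho^2=1$, and let $y=x\rho$. We shall use
\begin{align*}
\text{the \emph{square triple}}\quad&(x,\ \rho x\rho,\ y^2),\\
\text{the \emph{commutator triple}}\quad&(x^{-1},\ \rho x\rho,\ z),\qquad z=x^{-1}\rho x\rho.
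\end{align*}
An automorphism which inverts $x$ and fixes $\rho$ inverts the first two members of each. These members generate a subgroup of index at most $2$ in $H$. So if $x$ lies in a perfect normal subgroup $\Omega$ of $H$, they generate $\Omega$. Note that $z-1$ has rank at most $2$.

\section{Subgroups Containing a Reflection}

Let $\Omega$ be one of $\SL_n^\eps(q)$, $\Sp_n(q)$, $\Omega_n^{(\pm)}(q)$, acting on its natural module $V$. Here $\SL^+=\SL$ and $\SL^-=\SU$. Put $m=\lfloor n/2\rfloor$. Write $\po(w)$ for the order of $w$ modulo scalars, and $\mu_k$ for the group of $k$th roots of unity in $\bar\F_p$.

The following classification is due to Kantor \cite{Kan}, Wagner \cite{Wag}, and Zalesskii--Serezhkin \cite{ZS}. It is summarized in \cite{KM}.

\begin{thm}\label{class}
Let $N\le\GL_n(\bar\F_p)$, $n\ge3$, be a finite irreducible group generated by transvections or by reflections. Then one of the following holds.
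\begin{enumerate}
\item[(a)] The last term $N_0$ of the derived series of $N$ is $\SL_n^\pm(q_0)$, $\Sp_n(q_0)$, or $\Omega_n^{(\pm)}(q_0)$ in its natural representation.
\item[(b)] $N$ is monomial.
\item[(c)] $N$ is $S_{n+1}$ or $S_{n+2}$, acting on the non-trivial composition factor of the permutation module.
\item[(d)] $p$ is odd and $N$ is the reduction of one of the complex reflection groups $G_{23},\dots,G_{37}$, or $2\times3.A_7$ with $(n,p)=(3,5)$, or $4.\PSL_3(4).2$ with $(n,p)=(4,3)$; or $p=2$ and $N$ is $3.A_6$ with $n=3$ or $3.\PSU_4(3).2$ with $n=6$.
\end{enumerate}
For transvections in odd characteristic only \textup{(a)} occurs.
\end{thm}

Call a polynomial \emph{induced} if it is a polynomial in $\lambda^k$ for some prime $k$. If it has a simple root, then $k\ne p$ and its roots are stable under multiplication by $\mu_k$.

\begin{prop}\label{gen}
Let $H=\langle x,\rho\rangle$ be an absolutely irreducible subgroup of the isometry group of $V$, with $\rho$ a transvection or a reflection. Put $y=x\rho$, and suppose that the characteristic polynomials of $x$ and $y$ are not both induced. Then the normal closure $N$ of $\rho$ is absolutely irreducible. If we move $G(3,3,3)$ and $G(2,2,4)$ from case \textup{(b)} to case \textup{(d)}, the following hold for $w\in\{x,y\}$.
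\begin{enumerate}
\item[(1)] Suppose \textup{(a)} holds and $H\not\supseteq\Omega$. If $\Omega=\SL_n^\eps(q)$, then either $N_0$ is symplectic or orthogonal and $\po(w)\le q^{m+1}/(q-1)$, or $\po(w)\le(q_0^n-1)/(q_0-1)$ for a proper subfield $\F_{q_0}$ of $\F_q$. Otherwise, either $q$ is not prime and $\po(w)\le2q^{m/2}$, or $\Omega$ is symplectic, $q$ is even, and $N_0$ is orthogonal.
\item[(2)] In cases \textup{(b)} and \textup{(c)}, among any three eigenvalues of $w$, two have a ratio of order at most $n+2$. If $\Omega$ is orthogonal, the square of every eigenvalue has order at most $n+2$.
\item[(3)] In case \textup{(d)}, $\po(w)\le30$ and $\po(w)$ has no prime factor exceeding $7$. If $\Omega$ is orthogonal and $n\ge7$, then $p$ is odd, $n\le8$, and the square of every eigenvalue of $w$ has order at most $n+2$, or $12$, or $15$.
\item[(4)] If $p=2$ and $x,y$ have odd order, then $N=3.A_6$, or \textup{(a)} holds with $N_0$ not orthogonal and $N\ne\Sp_4(2)$.
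\end{enumerate}
\end{prop}

\begin{proof}
Work over $\bar\F_p$. Since $H=N\langle x\rangle=N\langle y\rangle$, both $x$ and $y$ permute the homogeneous components of $N$ cyclically. If there were more than one, both polynomials would be induced. A homogeneous module on which $\rho-1$ has rank one is irreducible.

Suppose $N$ is monomial. After rescaling the basis, $N=D\rtimes S_n$, where $D$ is diagonal and not scalar, and the coordinate lines are the eigenspaces of $D$. If $D^x=D$, then $H$ is monomial. Otherwise $D^x$ is an abelian normal subgroup whose image in $S_n$ is $A_3$ or the four-group. Then $D\cap D^x$ is scalar, of index $n$ in $D$, and $N$ is $G(3,3,3)$ or $G(2,2,4)$.

(1) Comparison of trace fields and invariant forms shows that $N_0$ is defined over a proper subfield or preserves an extra form. Modulo scalars, $w$ lies in the corresponding general linear, unitary, or similitude group. By \cite[\S2]{GMPS}, element orders in the projective groups are at most $(q_0^n-1)/(q_0-1)$ in the first two cases and $q_0^{m+1}/(q_0-1)$ in the last.

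(2) Here $w$ is monomial, or is a scalar multiple of a permutation of at most $n+2$ points. It has at most two cycles, since together with one transposition it generates a transitive group. This gives the first claim. Suppose $\Omega$ is orthogonal. In (c) the scalar is $\pm1$. In (b) the form pairs the eigenspaces of $D$ by a permutation commuting with $S_n$, so they are mutually orthogonal. Hence $p$ is odd and $H$ consists of signed permutation matrices. Either way, each eigenvalue satisfies $\alpha^k=\pm1$ for some $k\le n+2$.

(3) The first claim is read off from the normalizers of the listed groups \cite{Atl}. In the second, $N$ is $W(E_7)$ or $W(E_8)$. It is its own normalizer in the orthogonal group, and the eigenvalues are reductions of roots of unity of degree at most $n$.

(4) In every other case $N$ has a homomorphism onto $\{\pm1\}$ taking all its transvections to $-1$. The kernel $N^+$ is normal in $H$, and $H/N^+$ is abelian of even order. It cannot be generated by two elements of odd order.
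\end{proof}

We describe characteristic polynomials by \emph{blocks}. For $\SL_n^\eps(q)$ put $Q=\eps q$, and let $\Gamma$ be the group of order $e$ generated by $\alpha\mapsto\alpha^Q$ on $\mu_{|Q^e-1|}$. For symplectic and orthogonal groups, let $\Gamma$ be the group of order $2e$ generated by $\alpha\mapsto\alpha^q$ and inversion on $\mu_{q^e-s}$, where $s=\pm1$. A block of type $e$, respectively $e^s$, is a regular $\Gamma$-orbit. We write $[\alpha]$ for the monic polynomial whose roots form the block of $\alpha$.

If an orthogonal transformation has a product of distinct blocks as its characteristic polynomial, the sign of the quadratic form is the product of the signs $s$. For odd $q$, the transformation lies in $\Omega$ exactly when an even number of its blocks consist of non-squares of $\mu_{q^e-s}$. For even $q$ it always lies in $\Omega$.

\begin{lem}\label{block}
Let $\alpha$ have order $M$. If $M>q^{e/2}+1$, its orbit is a block. If $[\alpha]$ is a polynomial in $\lambda^k$, with $k$ prime, then $k\mid M$ and $M\le k(q^{e/k}+1)$.
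\end{lem}

\begin{proof}
A subgroup of $\Gamma$ of prime order $k$ is generated by inversion or by one of $\alpha\mapsto\alpha^{\pm q^{e/k}}$. It therefore fixes at most $q^{e/k}+1$ elements. In the second assertion, $\alpha^k$ has order $M/k$ and a stabilizer of order $k$.
\end{proof}

The next lemma lets us match the outer classes of $\sigma_1$ and $\sigma_2$.

\begin{lem}\label{match}
Let $q$ be odd and $\Omega$ linear, unitary, or orthogonal. Suppose the characteristic polynomial of $x\in\Omega$ is the product of a block with $e\ge3$ and a second, different block. In odd-dimensional orthogonal groups we allow $\lambda-1$ as the second factor. Let $\sigma_1$ be an automorphism as in Lemma~\ref{levelt}\textup{(i)} if $\Omega=\SL_n^\eps(q)$. If $\Omega$ is orthogonal, let $\sigma_1$ be conjugation by an isometry, of determinant $(-1)^m$ when $n$ is even.

Then there are an automorphism $\sigma$, differing from $\sigma_1$ by an inner one, and a reflection $\rho$, such that $\sigma$ inverts $x$, $\sigma$ fixes $\rho$, and $\langle x,\rho\rangle$ is absolutely irreducible.
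\end{lem}

\begin{proof}
Identify $V$ with the algebra $A=A_1\times A_2$ generated by $x$, with one factor for each block.

In the linear case, $x$ is self-adjoint for each symmetric form $\operatorname{Tr}(cuw)$, $c\in A^\times$. Let $\sigma$ be the inverse adjoint, and put $W=V$. As the norm of $A$ is surjective, varying $c$ gives every required outer class.

Otherwise $A$ has an involution with $\bar x=x^{-1}$, and the form is $\operatorname{Tr}(cu\bar w)$ with $c=\bar c$. Let $\sigma(u)=a\bar u$, where $a\bar a=1$, taking $a_2=1$ if the second factor is $\lambda-1$. As $a$ varies, it takes every determinant in the unitary case and both spinor norms in the orthogonal case. For orthogonal groups with $n$ even, $\det\sigma=(-1)^m$; with $n$ odd we may change the sign of $\sigma_1$. So again we obtain the required class. Let $W$ be the fixed space of $\sigma$.

In all cases $W=W_1\perp W_2$ is a non-degenerate quadratic space over $\F_q$. By Hilbert's Theorem 90, $W_i\ne0$ and its non-zero elements are units of $A_i$. Since $\dim W_1\ge2$, there is a non-singular $v\in W$ with both components non-zero. This vector is cyclic for $x$. Let $\rho$ be the reflection in $v$. An invariant subspace over $\bar\F_p$ either contains $v$ or is orthogonal to every $x^iv$, so it is everything or zero.
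\end{proof}

\section{Proof of the Main Theorem}

\begin{prop}\label{lie}
Let $G$ be a finite simple group of Lie type which is not isomorphic to an alternating group, a group $\PSL_2(q)$, a Suzuki group, or the Tits group. Then $G$ has a strongly real Beauville structure.
\end{prop}

We work in a quasisimple cover of $G$. Thus we must show that no non-central power of a member of the first triple is conjugate, modulo the centre, to a power of a member of the second. We then call the triples \emph{disjoint}. Here we treat the linear and unitary groups.

\begin{proof}[Proof for $\Omega=\SL_n^\eps(q)$, $n\ge3$]
We postpone $\SU_4(2)$ and $\SU_4(3)$ to \S6. Put $d=(n,q-\eps)$ and $M=|Q^n-1|/|Q-1|$, so that $M>q^{n/2}+1$.

For $q$ odd, let $\xi$ have order $2M$ and put $\alpha=\xi^2$. For $q$ even, let $\alpha$ have order $M$ and put $\xi=\alpha^{-1}$. Then $f_1=[\alpha]$ and $g=[\xi]$ are blocks of type $n$. They are distinct: for $q$ even, equality would force $M\le q^{n/2}+1$. The Levelt pair $(x_1,y_1)$ for $(f_1,g)$ has determinants $1$ and $-1$, so $\rho^2=1$. Our first triple is its square triple.

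Let $\beta$ have order $|Q^{n-1}-1|$. Put $f_2=[\beta](\lambda-\gamma)$, with $\gamma\in\mu_{q-\eps}$ chosen to give determinant $1$. The second triple is a commutator triple in which $x_2$ has characteristic polynomial $f_2$.

If $d$ is even, we obtain it from Lemma~\ref{match}. If $d$ is odd, we use the Levelt pair for $(f_2,g)$. In that case the outer classes of $\sigma_1,\sigma_2$ are reflections in a dihedral group of order $2d$. They therefore agree after we conjugate the second triple by a diagonal automorphism.

The eigenvalues of a power of $x_1$ or $y_1^2$ form a single $\Gamma$-orbit. If the power is non-central, none of them lies in $\mu_{q-\eps}$. Every power of $x_2$ or $z$ has an eigenvalue in $\mu_{q-\eps}$. So the triples are disjoint.

For generation we apply Proposition~\ref{gen}. Take first $w$ with characteristic polynomial $g$. This deals with the first triple, and also with the second when $d$ is odd. By Lemma~\ref{block}, $g$ is not induced.

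Cases (b) and (c) are excluded by (4) when $q$ is even. For $q$ odd, the ratios of $\xi,\xi^Q,\xi^{Q^2}$ have order at least $2M/(2M,q^2-1)>n+2$, and (2) applies.

Finally, $\po(w)$ is a multiple of $M/d$. We have $M/d=7$ for
\begin{equation}\label{four}
\SL_3(4),\quad\SU_3(3),\quad\SU_3(5),\quad\SU_6(2),
\end{equation}
and generation for these groups is proved in \S6. In all other cases $M/d$ exceeds the bounds in (1). It also exceeds $30$ or is one of $11,13,19$, except for $\SL_4(3)$, where $\po(w)=40$. So (3) excludes case (d).

It remains to treat $w=x_2$ when $d$ is even, so that $n$ is even and $q$ is odd. The ratios of $\beta,\beta^Q,\beta^{Q^2}$ have order $|Q^{n-1}-1|/(q-\eps)>n+2$, which excludes (b) and (c). It also shows that $f_2$ is not induced, since otherwise $\beta^k\in\mu_{q-\eps}$ for some $k\le n$. The number $\po(x_2)=|Q^{n-1}-1|/d$ exceeds the bounds in (1) and (3), except for $\SL_4(3)$ and $\SL_4(5)$. There it is $13$ or $31$, a prime greater than $7$ which does not divide the order of any similitude group of degree $4$ over $\F_q$.
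\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The three excluded groups have no strongly real structure \cite{BCG,Fa1}. By the classification, any other non-abelian finite simple group is covered by Proposition~\ref{lie} or by the results of \cite{FG,FJ,Fa1,Fa2} recalled in the introduction. Note that $A_6\cong\PSL_2(9)$.
\end{proof}

\section{Symplectic and Orthogonal Groups}

We postpone $\Sp_6(2)$ and $\mathrm{PSp}_4(3)\cong\PSU_4(2)$ to \S6.

\case{$\Omega=\Sp_{2m}(q)$, $q$ even, $m\ge2$, and $m\ge4$ if $q=2$.}
Let $\alpha$ and $\beta$ have orders $q^m+1$ and $q^m-1$. By Lemma~\ref{block}, $[\alpha]$, $[\alpha^3]$, $[\beta]$ are blocks and $[\alpha]$ is not induced. Also $[\alpha^3]\ne[\alpha]$, because $3\not\equiv\pm q^i\pmod{q^m+1}$ for $0\le i<m$.

Take the square triple for $([\alpha],[\alpha^3])$ and the commutator triple for $([\beta],[\alpha])$. Both generate, by (1) and (4) of Proposition~\ref{gen}, since $q^m+1>2q^{m/2}$. Non-trivial powers from the first triple have order dividing $q^m+1$ and no eigenvalue $1$, so the triples are disjoint. Every similitude induces an inner automorphism.

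\case{$\Omega=\Sp_{2m}(q)$, $q$ odd, $m\ge2$, $(m,q)\ne(2,3)$.}
Choose $s=\pm1$ with $4\mid q^m-s$. Let $\alpha$ have order $q^m-s$, and let $\beta$ have the odd order $M=(q^m+s)/2$. By Lemma~\ref{block}, $[\alpha]$ and $[\beta]$ are blocks which are not induced. In particular $[\alpha]\ne[-\alpha]$.

A congruence $2\equiv\pm q^i\pmod M$ with $0\le i<m$ would force $q^{m-1}(q-2)\le5$. So the four blocks $[\pm\beta]$, $[\pm\beta^2]$ are distinct. Among any four elements of $\F_q$, some two have a difference other than $\pm2$. Hence two of these blocks give a Levelt pair $(x_2,y_2)$ with
$$c=\tr x_2-\tr y_2\ne\pm2.$$
Let $(x_1,y_1)$ be the Levelt pair for $([\alpha],[-\alpha])$. Both pairs generate $\Omega$ by Proposition~\ref{gen}(1), since $\po(x_i)\ge(q^m-1)/2$. As $M$ is odd, $x_2^2$ and $y_2^2$ also generate.

Put $t_i=x_iy_i^{-1}$, a transvection. Our triples are
$$(x_1,\ y_1^{-1},\ t_1),\qquad(x_2^2,\ y_2^{-2},\ z),\quad z=(x_2t_2x_2^{-1})\,t_2.$$
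The two transvections making up $z$ have distinct centres, and $z$ has trace $2-c^2$ on the plane they span. If $c=0$, they commute, and every non-trivial power $z^j$ is unipotent with $z^j-1$ of rank $2$. If $c\ne0$, then $z$ is semisimple and has eigenvalue $1$.

Non-central powers of $x_1,y_1$ have no eigenvalue $\pm1$. Their projective orders divide $(q^m-s)/2$, which is prime to $M$. So the triples are disjoint.

If the similitude $\sigma$ inverts $x_i$ and $x_i^{-1}y_i$, then $x_i\sigma$ inverts $x_i$ and $y_i$. A similitude inverting a transvection has multiplier in $-(\F_q^\times)^2$. So the two outer classes agree.

\case{$\Omega=\Omega_{2m+1}(q)$, $q$ odd, $m\ge3$.}
Let $\xi$ have order $q^m+1$. The first triple is the square triple for
$$f_1=(\lambda-1)[\xi^2],\qquad g=(\lambda+1)[\xi].$$
The similitude of Lemma~\ref{levelt}(iii) centralizes a reflection, so it can be scaled to an isometry. Let $\beta$ have order $(q^m-1)/2$. Apply Lemma~\ref{match} to $x_2$ with characteristic polynomial $f_2=(\lambda-1)[\beta]$, and take the commutator triple. Each $x_i$ is a square in a torus, so lies in $\Omega$.

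Non-trivial powers from the first triple have a one-dimensional fixed space and order prime to that of $x_2$. So the triples are disjoint. Neither $f_i$ is induced, since its roots are $1$ and elements of order greater than $n$. Both $\xi^2$ and $\beta^2$ have order greater than $n+2$ and different from $12$ and $15$; for $\Omega_7(3)$ the orders are $14$ and $13$. Proposition~\ref{gen}(1)--(3), applied to $y_1$ and $x_2$, gives generation.

\case{$\Omega=\Omega_{2m}^\eta(q)$, $m\ge4$.}
Put $\eta'=\eta$ if $m$ is even and $\eta'=-1$ if $m$ is odd. Let $\alpha$ have order $(q^m-\eta)/(2,q-1)$, and let the order of $\xi$ be the odd part of $q^{m-1}-\eta'$. The first triple is the square triple for
$$f_1=[\alpha],\qquad g=(\lambda^2-1)[\xi],$$
where the blocks have types $m^\eta$ and $(m-1)^{\eta'}$.

Let $j$ be the odd member of $\{m-1,m-2\}$, and let $\beta$ have order $q^j+\eta$. If $m$ is odd, let $\gamma$ have order $q^2+1$. If $m$ is even, choose $\gamma\in\mu_{q+1}$, a non-square if $q$ is odd, such that the order of $\gamma^2$ is a non-trivial power of a prime $\ell$. (For $q\equiv3\pmod4$ take a generator of the Sylow $2$-subgroup. Otherwise take $-1$ times an element of odd prime order.) Put
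$$f_2=[\beta][\gamma],$$
with blocks of types $j^{-\eta}$ and $(m-j)^-$. For $\Omega_8^+(2)$ we take instead $f_2=(\lambda^2+\lambda+1)^4$ and $\ell=3$. The form then still has sign $+$, as the image of $(x_2^2+x_2+1)^2$ is totally singular.

The second triple is a commutator triple with this $f_2$. It comes from Lemma~\ref{match} if $q$ is odd, and from the Levelt pair for $(f_2,g)$ if $q$ is even.

\emph{Outer classes.} The similitude of Lemma~\ref{levelt}(iii) can be scaled to an isometry $\sigma$ with $\sigma^2=1$. An eigenspace $E$ of $\sigma$ satisfies $E\cap xE=0$, since $x$ has no eigenvalue $\pm1$. Hence $\dim E=m$. For odd $q$ this gives $\det\sigma=(-1)^m$, as Lemma~\ref{match} requires. For even $q$ it shows that $\sigma_1$ and $\sigma_2$ have the same Dickson invariant.

\emph{Generation.} The polynomial $g$ is not induced. Indeed $-\xi$ is not a root when $q$ is odd, and an odd $k$ would have to be the order of $\xi$, which exceeds $2m-2$.

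Let $q$ be even. Then Proposition~\ref{gen}, applied to $y$, gives generation for both triples unless $(m,q)=(4,2)$. In that case we need only exclude $S_9$ and $S_{10}$. If $\eta=-1$, then $y$ has an eigenvalue of order $9$ and none of order $3$. If $\eta=1$, then $x_1$ has an eigenvalue of order $15$, and $x_2$ has an eigenvalue of order $3$ with multiplicity $4$. None of these occurs for a permutation of at most $10$ points.

Let $q$ be odd. If $f_2$ were a polynomial in $\lambda^k$, with $k\le m$ prime, then either $[\beta]$ would be too, contrary to Lemma~\ref{block}, or $\beta^k$ would lie in $\langle\gamma\rangle$. The latter forces $k\ge(q^j-1)/(q+1)>m$. The orders of $\alpha^2$ and $\beta^2$ exceed $n+2$ and are not $12$ or $15$. (The smallest values are $20$ for $\alpha^2$, and $13$ and $14$ for $\beta^2$, with $q=3$ and $m\le5$.) Also $\po(x_i)\ge(q^{m-1}-1)/2$. So Proposition~\ref{gen} applies to $x_1$ and $x_2$.

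\emph{Disjointness.} A non-central power of $x_1$ has no eigenvalue $\pm1$. A non-trivial power of $y_1^2$ has odd order and a fixed space of dimension exactly $2$. Neither is conjugate, up to sign, to a power of $z$.

A power of $x_2$ can have an eigenvalue $\pm1$ of multiplicity exactly $2$ only if $m$ is even. Its other eigenvalues then lie in $\mu_{q^{m-1}+\eta}$, while $\xi$ has odd order dividing $q^{m-1}-\eta$. This disposes of $y_1^2$.

Finally, suppose a non-central $x_2^i$ is conjugate, up to sign, to a power of $x_1$. Its eigenvalues form the single orbit of $\gamma^i\ne\pm1$, and the order of $\gamma^i$ divides $q^m-\eta$. This forces $m$ to be even and $\eta=1$, and the projective order of $x_2^i$ is then a power of $\ell$.

So the triples are disjoint unless the subgroups of order $\ell$ in the images of $\langle x_1\rangle$ and $\langle x_2\rangle$ are conjugate. Suppose they are. Over $\bar\F_p$, each then has two eigenspaces, which are maximal totally singular subspaces. They lie in the same family because $m$ is even. The group $\Omega$ preserves the two families, while an isometry outside $\Omega$ of determinant $-1$ (Dickson invariant $1$ for $q$ even) interchanges them. Conjugating the second triple by such an isometry makes the triples disjoint, and does not change the outer class of $\sigma_2$.

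\section{Exceptional Groups}

Now let $G=\ul G^F$, with $\ul G$ simply connected, be quasisimple of exceptional type and not a Suzuki group. Let $Z$ be its centre. We leave $G_2(3)$ to \S6. Write $\Phi_e$ for the $e$th cyclotomic polynomial evaluated at $q$, and $\Phi_e^*$ for its largest divisor prime to all $q^i-1$ with $i<e$.

Let $\tau$ be the Chevalley involution, which commutes with $F$. The elements of $\ul G\tau$ inverting a given maximal torus $\ul T$ form a coset of $\ul T$, and are involutions conjugate to $\tau$ under $\ul G$. If $\ul T$ is $F$-stable, then by Lang's theorem exactly $|T|$ of them lie in $G\tau$, where $T=\ul T^F$. A regular semisimple $x\in T$ has centralizer $\ul T$, so these are all the elements of $G\tau$ inverting $x$. Both of our pairs will be inverted by elements of $G\tau$, so the outer classes will agree.

Let $S$ be a $G$-class of such involutions, and put $\kappa=|G|/|S|^2$. If $C$ is a regular semisimple class, at most $|C||T|=|G|$ pairs $(a,b)\in S^2$ have $ab\in C$. For $p=2$ equality holds as soon as there is one such pair, since $|T|$ is odd. For $p$ odd, $C_{\ul G}(\tau)$ is connected \cite[8.1]{St}. Then $S$ is the class of $\tau$, and equality always holds. So for $p$ odd and fixed $b\in S$,
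\begin{equation}\label{count}
|\{c\in S\mid bc\in C\}|=\kappa|S|=|C_G(\tau)|.
\end{equation}
When $\tau$ acts on $G$ as an inner automorphism, we regard $S$ as a class of involutions in $G$.

We use the maximal tori $T,T'$ below, where $h=[N_G(T):T]$. For $G_2(q)$, take $\eps=-1$ if $q\equiv1\pmod3$ and $\eps=1$ otherwise. For ${}^2F_4(q)$, put $\phi^\pm=q^2\pm\sqrt{2q^3}+q\pm\sqrt{2q}+1$.
{\footnotesize
$$\begin{array}{l|ccl|cl}
G&|T|&h&\text{overgroups}&|T'|&\text{overgroups}\\\hline
{}^2G_2&q+\sqrt{3q}+1&6&N_G(T)&q-\sqrt{3q}+1&N_G(T')\\
{}^2F_4&\phi^+&12&N_G(T)&\phi^-&N_G(T')\\
G_2&q^2+\eps q+1&6&\SL_3^\eps(q).2&q^2-\eps q+1&\SL_3^{-\eps}(q).2\\
{}^3D_4&\Phi_{12}&4&N_G(T)&(q^3-1)(q+1)&\text{see below}\\
F_4&\Phi_{12}&12&{}^3D_4(q).3&\Phi_8&\Spin_9(q)\\
E_6^\eps&q^6+\eps q^3+1&9&\SL_3^\eps(q^3).3&(q^2+\eps q+1)\Phi_{12}&(q^2+\eps q+1).{}^3D_4(q).3\\
E_7&\Phi_2\Phi_{18}&18&{}^2E_6(q).D_{q+1}&\Phi_1\Phi_9&P,\ P',\ N_G(P\cap P')\\
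E_8&\Phi_{30}&30&N_G(T)&\Phi_{15}&N_G(T')
\end{array}$$}%
Here $P,P'$ are opposite parabolic subgroups of type $E_6$. The images of $T$ and $T'$ in $G/Z$ are cyclic of coprime orders. By a \emph{generator} we mean a lift of a generator of the image; generators are regular.

The table lists the maximal overgroups, by \cite[Proposition 2.11]{GM1} and \cite[Theorem 2.1]{GM2}. Each entry occurs once, except that it occurs twice for $G_2$ with $p=3$ and for $F_4$ with $p=2$. In our range the only further overgroups are:
\begin{itemize}
\item $\PSL_2(13)$, for $T$ in $G_2(4)$;
\item ${}^2F_4(2)$ and $\PSL_4(3).2$, for $T$ in $F_4(2)$;
\item $F_4(2)$ and $Fi_{22}$, for $T'$ in ${}^2E_6(2)$.
\end{itemize}
(The torus $T'$ of $G_2(4)$ has order $21$, and by \cite{Atl} it has only the listed overgroup.)

\begin{lem}\label{odd}
Let $p=2$, let $x$ be regular semisimple, and let $C_2,C_3$ be regular semisimple classes. Then the number of $y\in C_2$ with $xy\in C_3$ is odd. The same holds in $\SL_3^\pm(q)$ for $q\ge4$, in $\Sp_4(q^2)$, and in $\Sp_8(q)$.
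\end{lem}

\begin{proof}
This is Gow's argument \cite{Gow1}. The number, multiplied by two odd centralizer orders, equals
$$\sum_\chi\frac{|G|}{\chi(1)}\chi(x)\chi(C_2)\overline{\chi(C_3)}.$$
The quotient $|G|/\chi(1)$ is odd only for the Steinberg character \cite{Hum}, which takes the values $\pm1$ on the three classes.
\end{proof}

\begin{lem}\label{second}
Let $\cC$ be the set of conjugates of the non-central elements of a maximal torus, and suppose these are all regular. Let $x'=ab\notin\cC$, with $a,b\in S$. For random $c\in S$, let $\theta$ be the probability that $bc\in\cC$, and $\pi'$ the probability that $\langle x',bc\rangle\ne G$. If $\theta<1/4$ and $\pi'\le1/2$, then $b$ inverts a generating pair whose triple is disjoint from every triple in $\cC$.
\end{lem}

\begin{proof}
The event $ac\in\cC$ also has probability $\theta$. So for some $c$, the pair $(ab,bc)$ generates and no member of $(ab,bc,ac)$ lies in $\cC$. An element with a power in $\cC$ centralizes that power, so lies in $\cC$ itself.
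\end{proof}

\casecount=0
\case{$E_7$ and $E_8$ for all $p$, and $E_6^\eps$ for $p=2$.}
To $T$ and $T'$ attach the integers $e=14,7$ for $E_7$, and $e=24,20$ for $E_8$. For $E_6^\eps$ attach $e=8$ to $T$, and to $T'$ attach $e=5$ if $\eps=1$ and $e=10$ if $\eps=-1$.

Apart from $5$ and $10$, these are regular numbers \cite{Spr}, so the non-trivial elements of order dividing $\Phi_e^*$ are regular. Let $\cC_e$ be the set of them. For $e=5,10$, the centralizer of such an element has derived group $\SL_2(q)$. We multiply the element by one of order $q+1$ in this group, obtaining a regular element, and let $\cC_e$ be its class.

No overgroup of the torus meets $\cC_e$. This is clear from the group orders, except for $Fi_{22}$, which has no element of order $33$. So a generator $x$ of the torus and any $y\in\cC_e$ generate $G$. Triples $(x,y,xy)$ with $y,xy\in\cC_e$, one for each torus, have coprime orders in $G/Z$.

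For $p=2$, Lemmas~\ref{odd} and~\ref{parity} provide such triples with $x,y$ inverted by an element of $G\tau$.

Let $p$ be odd. The centralizer of $\tau$ has type $C_4$, $A_7$, $D_8$ in $E_6^\eps$, $E_7$, $E_8$. The order formulas give
\begin{equation}\label{kappa}
0.7\,q^{-r}\le\kappa\le1.2\,q^{-r},
\end{equation}
where $r$ is the rank. Let $\nu$ be the number of classes in $\cC_e$. By Lemma~\ref{triangle}, a triple $(ab,bc,ac)$ in $x^G\times\cC_e\times\cC_e$ exists if $\nu^2\kappa^3\delta(G)>1$.

Here and below, the values of $\delta(G)$ are taken from \cite{Lub}. For $E_8$ we have $\delta(G)\ge q^{28}$, so $\nu\ge1$ suffices. For $E_7$ we have $\delta(G)\ge q^{16}$ and $\nu\ge(\Phi_e^*-1)/14$. This gives $\nu\ge39$ for $q=3$ and $\nu\ge q^6/141$ for $q\ge5$, which suffices.

\case{A first triple for ${}^2G_2$, $G_2$, ${}^3D_4$, $F_4$, $E_6^\eps$, with $p$ odd.}
All non-central elements of $T$ are regular. Let $\cC$ be the set of their conjugates, and let $\cC_0$ be the set of conjugates of generators. By \eqref{count}, the condition $ab\in\cC$ has density
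$$\theta=(|T|-|Z|)\kappa/h.$$
Every prime factor of $t=|T/Z|$ is at least $7$, so $\varphi(t)\ge t^{0.9}$. Hence the condition $ab\in\cC_0$ has density $\theta_0\ge\theta t^{-0.1}$.

For $ab\in\cC_0$, let $\pi$ bound the probability that $bc$ lies in $\cC$ and in a maximal overgroup of $ab$. By Lemma~\ref{triangle}, there is a generating triple $(ab,bc,ac)$ in $\cC_0\times\cC\times\cC$ provided that
\begin{equation}\label{key}
\Delta:=\theta^2-\theta(1-\theta)\sqrt{\frac{1-\theta_0}{\theta_0\,\delta(G)}}>\pi.
\end{equation}
This certainly holds if
\begin{equation}\label{easy}
\theta^3\delta(G)\ge4t^{0.1}\quad\text{and}\quad\pi<\theta^2/2.
\end{equation}

For ${}^2G_2$, ${}^3D_4$, and $E_6^\eps$ we take $\pi=|M|/|S|$, where $M$ is the overgroup. For $G_2$ and $F_4$, an element of $\cC$ in an overgroup lies in the subgroup $L=\SL_3^\eps(q)$ or ${}^3D_4(q)$. The element $b$ acts on $L$ as a Chevalley involution. By \eqref{count} for $L$, it inverts exactly $|C_L(b)|$ elements of each regular class of $L$. So for $G_2$ we may take
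$$\pi=\frac{(|T|-1)\,q(q^2-1)}{3\,q^4(q^4+q^2+1)},$$
doubled when $p=3$. For $F_4$ we may take $\pi=q^{-12}$. The remaining data are as follows.
{\small
$$\begin{array}{l|c|c|c}
G&\kappa&\delta(G)\ge&\theta\ge\\\hline
{}^2G_2&\frac{q^2-1}{q(q^2-q+1)}&q^2-q+1&1/6\\[3pt]
G_2&\frac{(q^2-1)^2}{q^2(q^4+q^2+1)}&q^3-1\ \ (q^4\text{ if }p=3)&0.15\ \ (q\ge9)\\[3pt]
{}^3D_4&\frac{(q^2-1)(q^6-1)}{q^4(q^8+q^4+1)}&q\Phi_{12}&0.22\ \ (q\ge5)\\[3pt]
F_4&\frac{(q^2-1)^3(q^4-1)}{q^4(q^4+1)(q^6+1)}&q^8+q^4+1&0.07\ \ (q\ge5)\\[3pt]
E_6^\eps&\text{see \eqref{kappa}}&q^{10}&0.07
\end{array}$$}%
Use also $\theta>0.23$ for ${}^2G_2(27)$ and $\theta>0.177$ for $G_2(11)$. Then \eqref{easy} holds for all but four groups. For these $t$ is prime, so $\theta_0=\theta$, and \eqref{key} holds directly:
$$\begin{array}{l|c|c|c|c}
G&\theta&\delta(G)\ge&\Delta>&\pi<\\\hline
G_2(5)&2880/16275&124&0.00310&0.00295\\
G_2(7)&2304/17157&342&0.00207&0.00080\\
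{}^3D_4(3)&104832/538083&219&0.016&10^{-5}\\
F_4(3)&245760/4848660&6643&1.4\cdot10^{-5}&2\cdot10^{-6}
\end{array}$$

\case{A second triple for the groups of Case 2, and for ${}^3D_4$ with $p=2$.}
Apply Lemma~\ref{second} to $T$, with $x'$ a generator of $T'$ and $S$ the class of an involution inverting it. For $p$ odd, the values of $\kappa$ give $\theta<1/4$.

Let $G={}^3D_4(q)$ with $q$ even. There are two classes of involutions, and $|S|^2\ge|G|$ rules out the root elements. So $|S|=q^2(q^6-1)(q^8+q^4+1)$. Then $\kappa<q^{-4}$, and again $\theta<1/4$.

It remains to check that $\pi'\le1/2$. For ${}^2G_2$ and $E_6^\eps$ the bound $|M|/|S|$ suffices, where $M$ is the overgroup of $T'$.

In the other cases $S\subset G$, and $\langle x',bc\rangle$ has index at most $2$ in $\langle a,b,c\rangle$. Hence
\begin{equation}\label{sum}
\pi'\le\sum_M|S\cap M|/|S|,
\end{equation}
where $M$ runs over the maximal subgroups containing $x'$ and $b$. In a primitive action of a simple exceptional group over $\F_q$, a non-trivial element fixes a proportion at most $4/(3q)$ of the points \cite{LiSa}. So each term is at most $4/(3q)$, which settles $G_2$ and $F_4$.

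For ${}^3D_4(q)$, the subgroup $M$ is not parabolic, because $b$ acts as $-1$ on the roots of $\ul T'$. By Kleidman's list \cite{Kl}, $M$ is one of
$$(\SL_2(q^3)\circ\SL_2(q)).(2,q-1),\qquad(\Phi_3\circ\SL_3(q)).(3,q-1).2,$$
or else $q=2$ and $M=7^2.\SL_2(3)$. In each of these the cyclic subgroups of order $|T'|$ are conjugate. So at most $[N_G(T'):T']=4$ conjugates of $M$ contain $T'$. For $q=2$ this gives
$$\pi'\le4(3024+2352+1176)/68796<0.4,$$
and for $q\ge3$ it gives $\pi'<0.1$.

\case{${}^2F_4$, $G_2$, ${}^3D_4$, $F_4$, with $p=2$.}
Let $U$ be $T$ or $T'$. Exclude $T'$ in ${}^3D_4(q)$, and for the moment $T$ in $F_4(2)$. Let $x$ generate $U$, let $C$ be the class of a regular element of $U$, and define $X$ as in Lemma~\ref{parity}. By Lemma~\ref{odd}, $|X|$ is odd. So it suffices to choose $C$ such that an even number of elements of $X$ lie in overgroups of $U$.

We make two observations. First, $y\mapsto(xy)^{-1}$ is an involution of $X\cap U$, and a fixed point satisfies $y^2=x^{-1}$. So $|X\cap U|$ is even if $C$ does not contain $x^{-1/2}$. Such a class exists whenever $U$ meets two regular classes. Second, suppose $U\le L$, where Lemma~\ref{odd} applies to $L$ and $C\cap L$ consists of $k$ classes of $L$. Then $|X\cap L|\equiv k^2\pmod2$. In the cases below, $k=[N_G(U):N_L(U)]$.

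The first observation settles ${}^2F_4(q)$ and ${}^3D_4(q)$, where the only overgroup is $N_G(U)$.

For $G_2(q)$ take $C$ to be a class of generators. The elements of $C$ in the overgroup lie in $L=\SL_3^\pm(q)$, and $k=2$. For $T$ in $G_2(4)$ we must also consider $\PSL_2(13)$. Multiplying $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ shows the following.
\begin{itemize}
\item[($*$)] If $x\in\PSL_2(13)$ has order $13$, there are exactly $13$ elements $y\notin\langle x\rangle$ such that $y$ and $xy$ have order $13$. For each of them, $y$ and $xy$ are conjugate to $x$.
\end{itemize}
So if we take $C\ne x^G$, then $X\cap\PSL_2(13)\subset T\subset L$, and nothing changes.

For $F_4(q)$ the two overgroups come from subsystem subgroups $L_1,L_2$, one containing all long roots of $\ul U$ and the other all short roots. For $U=T'$ we have $L_i\cong\Sp_8(q)$, with $k=1$. Their intersection has root system $B_2B_2$, and its elements of odd order lie in $\Sp_4(q^2)$, for which $k=2$. For $U=T$ we have $L_i\cong{}^3D_4(q)$, with $k=3$. Their intersection normalizes $U$, and we choose $C$ by the first observation. In both cases $|X\cap L_1|$ and $|X\cap L_2|$ are odd and $|X\cap L_1\cap L_2|$ is even, as required.

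Only a second triple for $F_4(2)$ is now missing. Apply Lemma~\ref{second} to the torus of order $17$, with $x'$ of order $13$. By \cite{Atl}, the inequality $|S|^2\ge|G|$ forces $|S|=350859600$, and so $\theta\le2\kappa<0.06$. The maximal overgroups of $x'$ fall into four classes. At most $12$ members of each class contain $x'$, and each has fewer than $10^5$ involutions. So \eqref{sum} gives $\pi'<0.02$.

\section{Small Groups}

Eight groups remain: the four in \eqref{four}, for which only generation is in question, together with $\SU_4(2)$, $\Sp_6(2)$, $\PSU_4(3)$, and $G_2(3)$. Facts about their subgroups and characters are taken from \cite{Atl}. In Cases 3--5, $\Phi_e$ denotes a polynomial in $\lambda$.

\casecount=0
\case{$\SL_3(4)$ and $\SU_6(2)$.}
Use the triples of \S3. Both groups $H$ contain an element of projective order $7$. By Proposition~\ref{gen}(3) and (4), if $H\not\supseteq\Omega$, then $N$ is $\SL_3(2)$ or $\Sp_6(2)$, and $H\le N\times\mu_3$. This is impossible for the second triple, where $\po(x_2)$ is $5$ or $11$. For the first, the components of $x_1$ and $y_1$ in $\mu_3$ are $\alpha^7$ and $\alpha^{-7}$. These differ, although $x_1^{-1}y_1\in N$.

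\case{$\SU_3(3)$ and $\SU_3(5)$.}
Here $-\rho\in\Omega$, and it suffices to show that $\langle x_i,-\rho\rangle=\Omega$. The maximal subgroups of $\Omega/Z(\Omega)$ of order divisible by $7$ are $M=\PSL_2(7)$ and $M=A_7$ respectively. Since $\po(x_2)=8$, the second triple generates.

In \S3 we may take for $g$ any block $[-\alpha']$ with $\alpha'\in\langle\alpha\rangle$ of order divisible by $7$. There are $2$, respectively $6$, such blocks. The subgroups $M$ containing the image of $x_1$ are conjugate under its centralizer in $\mathrm{GU}_3(q)$. In $M$ there are $7$, respectively $35$, involutions whose product with this image has order $7$. They form $1$, respectively $5$, orbits under $\langle x_1\rangle$, and each orbit gives one polynomial $g$. So some choice of $g$ yields a generating first triple.

\case{$\SU_4(2)$.}
Let $\beta$ have order $9$. Let $f$ have roots $\beta,\beta^{-2},\beta^4,\beta^{-3}$, and let $g$ have the inverse roots. Take the square triple for $(f,g)$ and the commutator triple for $(\Phi_5,f)$. Both generate by Proposition~\ref{gen}(4), and there are no diagonal automorphisms. The first consists of elements of order $9$ whose cubes have a three-dimensional eigenspace. In the second, $x_2$ has order $5$, while $z$ has order at most $2$ or has eigenvalues $1,1,\beta^3,\beta^{-3}$. So they are disjoint.

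\case{$\Sp_6(2)$.}
Take the square triple for $(\Phi_7,\Phi_9)$ and the commutator triple for $(\Phi_3\Phi_5,\Phi_7)$. Both generate by Proposition~\ref{gen}(4). The elements of prime order arising from the first have order $3$ or $7$ and no eigenvalue $1$. Those arising from the second all have eigenvalue $1$.

\case{$\PSU_4(3)\cong\mathrm P\Omega_6^-(3)$.}
Over $\F_3$, put $g=(\lambda^2-1)\Phi_{10}$, which is not induced. Take the square triple for $(\Phi_7,g)$ and the commutator triple for $(\Phi_4\Phi_8,g)$. Both forms have sign $-$, and both $x_i$ lie in $\Omega$. The first triple has orders $7,7,5$, and the second consists of $\{2,3\}$-elements.

In case (c) of Theorem~\ref{class} we would have $H\le\pm S_7$. This group has no eigenvalue of order $8$. For the first pair we would have $x_1,y_1\in S_7$, whereas $y_1$ has an eigenvalue of order $10$.

In case (b), $H$ consists of signed permutations of $6$ points, which excludes $x_1$. For the second pair the cycle types would be $(4,2)$ and $(5,1)$. Both are even, so $\rho$ would be diagonal and $H$ reducible.

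In case (d), the reduction of $W(E_6)$ is reducible, and that of $G_{34}$ contains $\Omega$. So both triples generate.

As in \S4, each $\sigma_i$ is an isometry with three-dimensional eigenspaces. Conjugation by a similitude of multiplier $-1$ changes its spinor norm, so the two outer classes can be made to agree.

\case{$G_2(3)$.}
Let $x$ have order $13$, and take $C=x^G$ and $\sigma$ inner in Lemma~\ref{parity}. The character table gives $|X|=25456$. The maximal overgroups of $T=\langle x\rangle$ are two groups $\SL_3(3).2$ and one $\PSL_2(13)$. Any two of them meet in $N_G(T)$, and $|X\cap T|=2$.

The two copies of $\SL_3(3)$ contain equally many elements of $X$, since class multiplication coefficients are Galois invariant. By ($*$), $\PSL_2(13)$ contains $13$ elements of $X$ outside $T$. So an odd number of elements of $X$ fail to generate with $x$, and an odd number succeed. Lemma~\ref{parity} gives the first triple.

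For the second, apply Lemma~\ref{second} to $T$, with $x'$ of order $7$. Here $|S|=7371$ and $\theta=2\kappa<0.16$. Eight maximal subgroups contain $x'$, and each has at most $315$ involutions. So \eqref{sum} gives $\pi'<0.35$.

\medskip
This completes the proof of Proposition~\ref{lie}, and with it that of Theorem~\ref{main}. \qed

\end{document}
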